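\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\renewcommand{\thefootnote}{\fnsymbol{footnote}}
\newcommand{\sv}{\langle \sigma v \rangle}
\newcommand{\Yeq}{Y_{\rm eq}}
\newcommand{\E}{{\rm E}\,}
\begin{document}

\begin{center}
{\Large \bf Charge Fluctuations and the Relic Density\\[2mm] of Heavy WIMPs}\\
\vspace{5mm}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The relic density of a WIMP that differs from its antiparticle is usually
computed as if the two were equally abundant everywhere. Thermal fluctuations
of the conserved charge violate this assumption. I show that they always raise
the relic density, and I bracket the result, for any annihilation cross section,
between two bounds that differ by less than a factor 1.6. For very heavy WIMPs
with diffusion constant $D \propto 1/T$, the law $\Omega \propto 1/\sigma$ is
replaced by $\sigma^{-5/9}$ or $\sigma^{-3/7}$, depending on the initial
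fluctuations. The unitarity limit on the mass becomes stronger. For
$D = 1/(2\pi T)$ the $s$--wave limit drops from 138 TeV to 126 or 91 TeV, and
with $N$ angular momentum states it grows like $N^{10/27}$ or $N^{6/19}$
instead of $N^{1/2}$.
\end{abstract}

\section*{1) Introduction}

A ``symmetric'' weakly interacting massive particle (WIMP) is a stable particle
$\chi$ that carries a conserved charge and is, on average, as abundant as its
antiparticle $\bar\chi$. Heavy Dirac neutrinos, complex electroweak multiplets
and dark baryons are examples. The standard estimate of its relic density is
based on the Boltzmann equation \cite{lw}, and is summarized by Drees
\cite{drees}: $\Omega_\chi h^2$ is inversely proportional to an integral over
the thermally averaged annihilation cross section $\sv$. The observed density
then selects a cross section that hardly depends on the WIMP mass $m$
\cite{sdb}, and annihilation through an $s$--channel pole can make the density
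very small.

Unitarity limits the cross section, and hence the mass \cite{gk}. The present
$s$--wave limit for a Dirac fermion is about 139 TeV \cite{vhp}. If all partial
waves up to $\ell_{\rm max}$ contribute, it grows like $\sqrt N$, where
$N = (\ell_{\rm max}+1)^2$ \cite{bp}. Modern calculations also include bound
states \cite{vhp,sb} and departures from kinetic equilibrium \cite{bbgh}.
However, they all take $\chi$ and $\bar\chi$ to be equally abundant at {\em
each point}.

It is known from chemical kinetics that this can fail. A region with a chance
excess of one species cannot be emptied by annihilation until the excess has
diffused away \cite{oz,tw}. For constant reaction and diffusion rates in three
dimensions the two species eventually segregate, and the density approaches the
mean absolute value of the local excess \cite{bl,lc}. This result does not
determine a relic density. In an expanding Universe annihilation stops, while
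the excess continues to diffuse away, so that the corresponding lower bound
tends to zero. One has to follow the competition between the two processes.

The closest cosmological study I know of is that of Scherrer and Turner
\cite{st}. They find a larger relic density if the diffusion length drops below
the distance between neighbouring particles. The effect discussed here is
different: it relies on charge conservation, and it operates while a diffusion
volume still contains some $10^8$ WIMPs. The survival of charge fluctuations at
long wavelengths is familiar from heavy ion physics \cite{ss}, and has recently
been studied as a source of cosmological correlations \cite{gms}. I have not
found it included in a calculation of WIMP freeze--out.

I first compute the size of the fluctuations (sec.~2). I then prove upper and
lower bounds on the relic density in their presence (sec.~3), and derive new
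limits on the cross section and mass of heavy WIMPs (sec.~4).

\section*{2) Charge Fluctuations}

I make three assumptions. First, $\chi$ number is conserved from temperatures
$T \gg m$ onwards. It is a global charge, which diffuses independently of other
charges.\footnote{A gauge charge carried only by $\chi$ would be screened, and
the effect would disappear.} Secondly, the WIMPs stay in kinetic equilibrium
with the plasma, and $\chi$ and $\bar\chi$ have the same diffusion constant $D$.
Finally, the plasma is homogeneous and its entropy is conserved.

Let $n$ and $\bar n$ be the local number densities and $s$ the entropy density,
and define
\begin{equation}
Y = \frac{n+\bar n}{s}, \qquad Q = \frac{n-\bar n}{s}, \qquad
\tau(t) = \int_0^t D\, s^{2/3}\, dt' .
\end{equation}
I use comoving coordinates in which a unit volume contains unit entropy. Then
$Y$ and $Q$ are comoving densities, and $\sqrt\tau$ is the comoving diffusion
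length. Annihilation does not change $Q$. It therefore obeys the usual diffusion
equation with thermal noise \cite{ll},
\begin{equation} \label{eQ}
\partial_\tau Q = \nabla^2 Q + \nabla \cdot \big( \sqrt{2X}\, \vec\xi\, \big),
\qquad X = \frac{T}{s}\, \frac{\partial (n - \bar n)}{\partial \mu} .
\end{equation}
Here $\vec\xi$ is unit Gaussian white noise, and $\mu$ is the chemical potential
for $\chi$ number. For Boltzmann statistics $X$ equals the equilibrium abundance
$\Yeq$. The power spectrum $S(q)$ of $Q$ then satisfies
\begin{equation} \label{eS}
\partial_\tau S = -2 q^2 (S - X) .
\end{equation}
Notice that modes with $q^2 \tau < 1$ cannot follow the exponential fall of $X$
at $T < m$. They retain a memory of the time when WIMPs were as abundant as
photons.

For the same reason the long wavelength noise is generated almost entirely at
$x \equiv m/T$ of order unity. I keep the noise up to $x_n = 10$, or
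$\tau = \tau_n$. The later noise at long wavelengths is Boltzmann suppressed. At
short wavelengths it is ordinary shot noise, which in three dimensions only
renormalizes the reaction rate \cite{lc}. For $\tau > \tau_n$, $Q$ is thus a
smooth Gaussian field with zero mean. Its variance follows from eq.(\ref{eS})
and $\int d^3q\, e^{-2q^2\tau}/(2\pi)^3 = (8\pi\tau)^{-3/2}$:
\begin{equation} \label{eW}
W \equiv \langle Q^2 \rangle = \frac{1}{(8\pi)^{3/2}} \left[
\frac{S_0}{\tau^{3/2}} + \frac32 \int_0^{\tau_n}
\frac{X(\tau')\, d\tau'}{(\tau - \tau')^{5/2}} \right],
\end{equation}
where $S_0$ is the initial spectrum, taken to be white. Note that $W$ decreases
with time.

I consider two initial conditions. In the ``neutral'' case $S_0 = 0$. This
describes WIMPs that were only ever produced in pairs, and it gives the smallest
possible fluctuations.\footnote{The faster decay of fluctuations for such a
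correlated start is known in the chemical context \cite{lwk}.} In the
``thermal'' case $S_0$ equals the relativistic value of $X$. This applies if
reactions violating $\chi$ number were in equilibrium at some $T \gg m$.

The local annihilation rate is proportional to $n \bar n = s^2 (Y^2 - Q^2)/4$.
The Boltzmann equation is therefore replaced by
\begin{equation} \label{eY}
\partial_t Y = D s^{2/3}\, \nabla^2 Y - k \left( Y^2 - \Yeq^2 - Q^2 \right),
\qquad k = \tfrac12\, s \sv .
\end{equation}
Resonances, thresholds and bound states can be included in $\sv$ as usual. I
start eq.(\ref{eY}) at a time $t_0$ when local chemical equilibrium still holds,
$Y^2 = \Yeq^2 + Q^2$. For the heavy WIMPs of interest freeze--out occurs at
$x \simeq 30$, so one can take $x_0 = 20$. All lower bounds below remain valid
if $Y$ is larger than this at $t_0$.

The general bounds of sec.~3 hold for any $D(t)$. For numerical results I use a
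Dirac fermion with $g$ internal states, not counting the antiparticle, and
\begin{equation} \label{eD}
D = d/T
\end{equation}
with constant $d$. This is the behaviour in a plasma of massless gauge
particles, up to the running of the coupling. At weak coupling $d \gg 1$
\cite{chm}. At strong coupling it can be below unity \cite{cst}, and I use
$d = 1/(2\pi)$ to illustrate this case.

I take $g_* = 106.75$, so that $\hat s \equiv s/T^3 = 46.8$, and the Hubble rate
is $T^2/M_*$ with $M_* = 7.12 \cdot 10^{17}$ GeV. Then
\begin{equation}
\tau = \hat s^{2/3}\, \frac{d M_*}{m}\, x, \qquad
X = \frac{g\, x^2}{\pi^2 \hat s} \sum_{j \geq 1} (-1)^{j+1} K_2(jx) .
\end{equation}
This gives $X(0) = g/(6\hat s)$ and
$\int_0^\infty X dx = 9 \zeta(3) g/(8\pi \hat s)$. The range $x > x_n$
contributes less than $10^{-3}$ of this integral. Replacing $\tau - \tau'$ by
$\tau$ in eq.(\ref{eW}), and keeping only the first term in the thermal case,
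one finds $W \geq w\, x^{-\beta}$ with
\begin{equation} \label{ew}
w = \frac g2 \left( \frac{m_{100}}{d} \right)^{3/2} \times
\begin{cases}
2.46 \cdot 10^{-25}, & \beta = 5/2 \quad \text{(neutral)}, \\
6.35 \cdot 10^{-26}, & \beta = 3/2 \quad \text{(thermal)},
\end{cases}
\end{equation}
where $m_{100} = m/(100 \text{ TeV})$. The ratio $W/(w x^{-\beta})$ is less than
6 for all $x \geq 20$, and approaches 1 at large $x$.

This should be compared with the abundance that gives $\Omega_\chi h^2 = 0.120$,
\begin{equation} \label{eobs}
Y_{\rm obs} = 4.37 \cdot 10^{-15} / m_{100} .
\end{equation}
For $m = 100$ TeV, $g=2$, $d=1$ and $x = 29$, $\sqrt W$ exceeds $Y_{\rm obs}$ by
at least a factor 1.7 in the neutral case and 4.6 in the thermal case. The local
asymmetry at freeze--out is thus larger than the final density itself.

The hydrodynamic description is well justified for these parameters. Momenta
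relax faster than the Universe expands by a factor $M_*/(dm) \sim 10^{13}$. The
volume $\tau^{3/2}$ contains about $10^{19}$ WIMPs when the noise is generated,
and more than $10^8$ after freeze--out. I take eqs.(\ref{eQ}) and (\ref{eY}) as
my starting point; no further approximation is made in the next section.

\section*{3) The Relic Density}

Eq.(\ref{eY}) is a nonlinear partial differential equation with a random source.
Fortunately its mean solution is controlled by ordinary differential equations.
For each real $z$, define $U_z(t)$ by
\begin{equation} \label{eU}
\dot U_z = -k \left( U_z^2 - \Yeq^2 - z^2 W \right), \qquad
U_z(t_0)^2 = \Yeq^2 + z^2 W .
\end{equation}
For $z=0$ this is the standard Boltzmann equation. For constant $W$ it would
describe asymmetric dark matter \cite{gsv}. Let $Z$ be a single Gaussian variable
with zero mean and unit variance, and let $\E$ denote the average over $Z$. The
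main result is that for {\em any} $k(t) \geq 0$ and $D(t) \geq 0$, and at all
times,
\begin{equation} \label{emain}
\boxed{\; \max\left( U_0,\ 0.63\, U_1 \right) \ \leq\ \E U_Z \ \leq\
\langle Y \rangle \ \leq\ U_1 . \;}
\end{equation}
The upper bound is obtained as in the work of Lee and Cardy \cite{lc}, who
treated constant rates. The lower bound $\E U_Z$ is new. It is at least as large
as their bound $\langle |Q| \rangle$, and it stays positive after $Q$ has
diffused away.

In the proof I work in a periodic box much larger than the diffusion length, and
brackets denote the average over both position and ensemble. For each
realization of $Q$, $Y$ is smooth and positive. I will repeatedly use the
comparison principle for a scalar equation $\dot u = F(u,t)$: a function with
$\dot u \leq F$ that starts below a solution stays below it, and similarly with
the inequalities reversed.

This principle shows that $U_z$ increases with $|z|$ and with $W$; in particular
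$\E U_Z \geq U_0$. Since $\Yeq$ and $W$ decrease with time, it also gives
\begin{equation} \label{elag}
U_z^2 \geq \Yeq^2 + z^2 W .
\end{equation}
The bracket in eq.(\ref{eU}) is therefore never negative. Hence $U_z$ can only
decrease if $k$ is increased.

The upper bound follows by averaging eq.(\ref{eY}). The diffusion term drops
out, and $\langle Y^2 \rangle \geq \langle Y \rangle^2$ gives
\[
\frac{d \langle Y \rangle}{dt} \leq
-k \left( \langle Y \rangle^2 - \Yeq^2 - W \right).
\]
Moreover, $\langle Y \rangle \leq \langle Y^2 \rangle^{1/2} = U_1$ at $t_0$.

The lower bound says that annihilation is most efficient if there is no mixing,
and if the regions with small $|Q|$ always remain the same ones. To prove it I
compare distributions rather than fields, in the spirit of rearrangement
theorems for parabolic equations \cite{bandle}. With $a_+ \equiv \max(a,0)$,
define
\begin{equation}
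A(u,t) = \langle (u - Y)_+ \rangle, \qquad B(u,t) = \E (u - U_Z)_+, \qquad
\Delta = A - B .
\end{equation}
At $t_0$, $Y$ and $U_Z$ have the same distribution, so $\Delta(u,t_0) = 0$; a
larger initial $Y$ gives $\Delta(u,t_0) \leq 0$. Now fix $z \geq 0$ and subtract
eq.(\ref{eY}) from eq.(\ref{eU}):
\[
\partial_t (U_z - Y) = D s^{2/3} \nabla^2 (U_z - Y) - k (U_z^2 - Y^2)
+ k (z^2 W - Q^2) .
\]
Multiply by $\phi'(U_z - Y)$, where $\phi(a)$ is a smooth convex approximation
to $a_+$ with $0 \leq \phi' \leq 1$, and average. After integration by parts the
first term on the right becomes
$-D s^{2/3} \langle \phi'' |\nabla Y|^2 \rangle \leq 0$. The last term is at most
$k \langle (z^2 W - Q^2)_+ \rangle$, which involves only the distribution of $Q$
at a single point. Integrating over time and removing the smoothing gives, in
integrated form,
\begin{equation} \label{eA}
\frac{d}{dt} A(U_z,t) \leq -k \left\langle (U_z^2 - Y^2)_+ \right\rangle
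+ k W\, \E (z^2 - Z^2)_+ .
\end{equation}
On the other hand, $U_z - U_Z$ has the sign of $z - |Z|$ at all times. Hence
eq.(\ref{eU}) gives the corresponding {\em equality},
\begin{equation} \label{eB}
\frac{d}{dt} B(U_z,t) = -k\, \E (U_z^2 - U_Z^2)_+ + k W\, \E (z^2 - Z^2)_+ .
\end{equation}
The source terms cancel in the difference. The remaining terms can be expressed
through $\Delta$, using the identity
\[
(u^2 - v^2)_+ = 2u\, (u-v)_+ - 2 \int_0^u (b - v)_+\, db \qquad (u,v \geq 0) .
\]
The result is
\begin{equation} \label{eDelta}
\frac{d}{dt} \Delta(U_z,t) \leq -2k\, U_z\, \Delta(U_z,t)
+ 2k \int_0^{U_z} \Delta(b,t)\, db .
\end{equation}

For $z=0$, eq.(\ref{eA}) shows that $A(U_0,t)$ remains zero. Thus
$\Delta(b,t) = 0$ for $b \leq U_0$. By continuity, every other $b$ in the
integral equals $U_{z'}$ for some $0 \leq z' \leq z$. Fix $\bar z > 0$, and let
$M(t)$ be the maximum of $\Delta(U_z,t)_+$ over $0 \leq z \leq \bar z$. The first
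term in (\ref{eDelta}) only produces a damping factor, which is at most 1.
Therefore
\[
M(t) \leq \int_{t_0}^t 2k\, U_{\bar z}\, M\, dt' ,
\]
and Gronwall's lemma gives $M = 0$. It follows that
\[
\langle Y \rangle \geq \langle \min(Y,U_z) \rangle = U_z - A(U_z,t)
\geq U_z - B(U_z,t) = \E \min(U_Z, U_z)
\]
for every $z$. Letting $z \to \infty$ proves $\langle Y \rangle \geq \E U_Z$.

It remains to derive the factor 0.63. For $0 \leq z \leq 1$ the function
$V = z U_1$ starts below $U_z$, and by (\ref{elag}) it satisfies
\[
\dot V + k \left( V^2 - \Yeq^2 - z^2 W \right)
= -k (1-z) \left[ z (U_1^2 - W) + \Yeq^2 \right] \leq 0 .
\]
Hence $U_z \geq \min(1,|z|)\, U_1$ for all $z$. Since
$\E \min(1,|Z|) = 0.631\ldots$, this completes the proof of (\ref{emain}).

The bounds are usually closer than this. In particular, $U_z$ depends on $z$
only through $z^2 W$, and $\E Z^2 = 1$, so they agree to first order in $W$. In
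that regime the exact prescription is to replace $\Yeq^2$ by $\Yeq^2 + W$ in the
Boltzmann equation.

Let me now turn to explicit expressions for the final abundance
$Y_\infty = \langle Y \rangle(t \to \infty)$. Define
\begin{equation}
\Lambda(t) = \int_t^\infty k\, dt' ,
\end{equation}
which I assume to be finite. Up to normalization this is the annihilation
integral $J$ of ref.\cite{drees}. Eq.(\ref{eU}) implies $d(1/U_z)/dt \leq k$.
Together with (\ref{elag}) this gives, for any $t \geq t_0$,
\[
U_z(\infty) \geq \frac{|z|}{W(t)^{-1/2} + |z| \Lambda(t)} .
\]
The Cauchy--Schwarz inequality gives
$\E [\,|Z|/a\,] \cdot \E [\,|Z|\, a\,] \geq (\E |Z|)^2 = 2/\pi$ for any positive
$a(Z)$. Choosing $a$ to be the denominator above, one obtains
\begin{equation} \label{egen}
\frac{1}{Y_\infty} \leq \frac\pi2\, \Lambda(t) + \sqrt{ \frac{\pi}{2 W(t)} }
\qquad \text{for every } t \geq t_0 .
\end{equation}
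Notice that the cross section at times earlier than $t$ does not appear here,
however large it may be.

A sharper result holds for power laws. Let $Y_B = U_0(\infty)$ be the exact
Boltzmann abundance, and {\em define} the freeze--out time $t_f > t_0$ by
$\Lambda(t_f) \equiv \Lambda_f = 1/Y_B$. The standard formula for the relic
density is then an identity. Suppose that for $t \geq t_f$
\begin{equation} \label{epow}
W \geq R^2\, Y_B^2\, y^p, \qquad y = \Lambda/\Lambda_f ,
\end{equation}
with constants $R > 0$ and $p \geq 0$. Thus $R$ measures the local asymmetry at
freeze--out in units of $Y_B$. With $\nu = 1/(p+2)$, I claim that
\begin{equation} \label{ef}
Y_\infty \geq Y_B\, \E f(|Z| R), \qquad
f(R) = C_\nu R^{2\nu}\, \frac{I_{-\nu}(2\nu R)}{I_\nu(2\nu R)}, \qquad
C_\nu = \nu^{2\nu}\, \frac{\Gamma(1-\nu)}{\Gamma(1+\nu)} ,
\end{equation}
where $I_{\pm\nu}$ are modified Bessel functions.

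To see this, note that $d(1/U_0)/dt \leq k$ implies
$U_0 \leq \hat U \equiv 1/(\Lambda_f - \Lambda)$ for $t > t_f$, and that
$d\hat U/dt = -k \hat U^2$. The excess $\delta = U_z - U_0 \geq 0$ obeys
\[
\dot\delta = -k (\delta^2 + 2 U_0 \delta - z^2 W)
\geq -k (\delta^2 + 2 \hat U \delta - z^2 W) .
\]
Hence $V = \hat U + \delta$ satisfies
$\dot V \geq -k (V^2 - z^2 R^2 Y_B^2 y^p)$. It diverges as $t \to t_f$, and it
tends to $U_z(\infty)$ at late times. It therefore lies above every solution of
the corresponding equality with a finite value at $t_f$, and so also above their
limit, the solution that starts from $+\infty$. This solution is
$-Y_B\, \psi'(y)/\psi(y)$, where
\[
\psi'' = z^2 R^2 y^p\, \psi, \qquad \psi(1) = 0 .
\]
Two independent solutions of this equation are
$\sqrt y\, I_{\pm\nu}(2\nu |z| R\, y^{1/(2\nu)})$. Imposing the boundary
condition and expanding at $y=0$ gives $-\psi'(0)/\psi(0) = f(|z|R)$, which
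proves (\ref{ef}).

For small $R$ one has $f = 1 + 2\nu^3 R^2/(1-\nu^2) + \cdots$. For all $R$,
$I_{-\nu} > I_\nu$ gives $f > C_\nu R^{2\nu}$. The Gaussian average is then
elementary, and yields the left half of
\begin{equation} \label{estar}
c_\nu Y_* \leq Y_\infty \leq Y_B + Y_* , \qquad
Y_* = C_\nu R^{2\nu}\, Y_B, \qquad
c_\nu = \frac{2^\nu\, \Gamma(\nu + \frac12)}{\sqrt\pi} .
\end{equation}

The right half holds if instead $W \leq R^2 Y_B^2 y^p$ for all $t \geq t_0$. In
that case consider
\[
V = R\, Y_B\, y^{p/2}\, \frac{K_{1-\nu}(\zeta)}{K_\nu(\zeta)}, \qquad
\zeta = 2\nu R\, y^{1/(2\nu)} .
\]
It solves $\dot V = -k (V^2 - R^2 Y_B^2 y^p)$ and tends to $Y_*$. Since
$\nu \leq 1/2$, it also satisfies $V \geq \sqrt W$. The sum $U_0 + V$ thus starts
above $U_1$, and it stays above because $(U_0+V)^2 \geq U_0^2 + V^2$. For a pure
power law and large $R$, eq.(\ref{estar}) determines the relic density up to the
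factor $c_\nu$, which exceeds 0.81 in all cases considered below.

\section*{4) Heavy WIMPs}

I now use eq.(\ref{eD}), and write $\Lambda = \lambda x^{-\gamma}$. With
$W \geq w x^{-\beta}$ one has $p = \beta/\gamma$, and $x_f$ drops out of $Y_*$:
\begin{equation} \label{escal}
Y_* = C_\nu\, w^\nu\, \lambda^{-(1-2\nu)}, \qquad
\nu = \frac{\gamma}{\beta + 2\gamma} .
\end{equation}
The standard law $Y_B \propto 1/\lambda$ is thus replaced by a fractional power
at large $R$. This exponent is exact, since $W$ is also bounded from above by a
constant multiple of $w x^{-\beta}$. Table~1 lists the constants for two
velocity dependences of the cross section.

\begin{table}[h]
\centering
\begin{tabular}{llccccc}
\hline
$\sv$ & initial state & $\beta$ & $\gamma$ & $\nu$ & $C_\nu$ & $c_\nu$ \\
\hline
constant & neutral & 5/2 & 1 & 2/9 & 0.668 & 0.832 \\
constant & thermal & 3/2 & 1 & 2/7 & 0.693 & 0.812 \\
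$\propto \sqrt x$ & neutral & 5/2 & 1/2 & 1/7 & 0.678 & 0.871 \\
$\propto \sqrt x$ & thermal & 3/2 & 1/2 & 1/5 & 0.666 & 0.841 \\
\hline
\end{tabular}
\caption{The constants in eqs.(\ref{estar}) and (\ref{escal}).}
\end{table}

Consider first a constant cross section,
$\sv = \sigma_{26} \cdot 10^{-26}$ cm$^3$/sec. Then
\[
\lambda = \tfrac12\, \hat s M_* m \sv = 1.43 \cdot 10^{15}\, m_{100}\, \sigma_{26} .
\]
The Boltzmann equation requires $\sigma_{26} = 0.16\, x_f \simeq 5$, with only a
logarithmic dependence on $m$. In contrast, $c_\nu Y_* \leq Y_{\rm obs}$ requires
\begin{equation} \label{esig}
\sigma_{26} \geq
\begin{cases}
2.45\ m_{100}^{7/5}\ d^{-3/5}\ (g/2)^{2/5} & \text{(neutral)}, \\[1mm]
9.3\ m_{100}^{7/3}\ d^{-1}\ (g/2)^{2/3} & \text{(thermal)} .
\end{cases}
\end{equation}
For $m = 1$ PeV, $d = 1$ and $g=2$, these bounds exceed the canonical value by
factors of about 12 and 400. The thermal cross section is therefore no longer
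independent of the mass. This matters for extended objects, for which such
masses are usually considered \cite{sb}.

Next, suppose that annihilation proceeds in the partial waves up to
$\ell_{\rm max}$. Unitarity then gives $\sigma v \leq 4\pi N/(m^2 v)$ \cite{gk},
or $\sv \leq 4N \sqrt{\pi x}/m^2$. We saw that $U_z$ decreases with $k$. The
lower bound computed at this limit therefore holds for {\em every} cross section
below it, whatever its energy dependence. At the limit,
\[
\lambda = 4 \sqrt\pi\, N \hat s M_*/m = 2.36 \cdot 10^{15}\, N/m_{100} .
\]
The condition $Y_B \leq Y_{\rm obs}$, with $x_f \simeq 29 + \frac12 \ln N$,
gives $m \leq 138$ TeV for $N=1$, in agreement with ref.\cite{vhp}. The condition
$c_\nu Y_* \leq Y_{\rm obs}$ gives the additional limit
\begin{equation} \label{emass}
m \leq
\begin{cases}
155 \text{ TeV} \cdot N^{10/27}\ d^{1/9}\ (2/g)^{2/27} & \text{(neutral)}, \\[1mm]
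121 \text{ TeV} \cdot N^{6/19}\ d^{3/19}\ (2/g)^{2/19} & \text{(thermal)} .
\end{cases}
\end{equation}
Table~2 compares the two. The gain is modest for $s$--wave annihilation from a
neutral start, but it reaches a factor 3.5 in the last entry. Since the powers of
$N$ are below 1/2, the new limit is the stronger one for any fixed $d$ once $N$ is
large enough.

\begin{table}[h]
\centering
\begin{tabular}{cccccc}
\hline
 & & \multicolumn{2}{c}{neutral} & \multicolumn{2}{c}{thermal} \\
$\ell_{\rm max}$ & Boltzmann & $d=1$ & $d = 1/(2\pi)$ & $d=1$ & $d = 1/(2\pi)$ \\
\hline
0 & 138 & $<138$ & 126 & 121 & 91 \\
1 & 275 & 259 & 211 & 187 & 140 \\
3 & 547 & 433 & 353 & 290 & 217 \\
9 & 1360 & 853 & 696 & 518 & 388 \\
\hline
\end{tabular}
\caption{Upper limits on $m$ in TeV for $g=2$. For the entry $<138$,
eq.(\ref{emass}) is weaker than the Boltzmann limit, and one should use
eq.(\ref{ef}); there $R \simeq 3$, which raises the abundance by about 5\% at
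first order.}
\end{table}

These results do not require eq.(\ref{eD}) to hold at very late times. If $W$ is
set to zero after some $x_1$, the change of $U_z$ grows at a rate of at most
$k z^2 W$. The lower bound is then reduced by at most
\[
\int_{t_1}^\infty k W\, dt =
Y_B\, \frac{R^2}{p+1} \left( \frac{x_f}{x_1} \right)^{\beta+\gamma} .
\]
For example, this equals $5 \cdot 10^{-4}\, Y_B$ at the unitarity limit with a
neutral start, for $R = 10$, $x_f = 30$ and $x_1 = 1000$.

The effect is strongest if annihilation shuts off quickly. If $\Lambda$ is
negligible beyond $x_1$, eq.(\ref{egen}) gives
$Y_\infty \geq \sqrt{2W(x_1)/\pi}$. Even for a neutral start one then has
\begin{equation}
m \leq 87 \text{ TeV} \cdot d^{3/7}\, (x_1/30)^{5/7}\, (2/g)^{2/7} ,
\end{equation}
independent of the size of the cross section. An example is annihilation
dominated by a narrow pole of mass $(2+\epsilon)m$, for which
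$\sv \propto x^{3/2} e^{-\epsilon x}$. Multiplying the strength of the pole by a
large factor $F$ reduces $Y_B$ by a power of $F$. However, it only shifts $x_1$
by about $(\ln F)/\epsilon$. By (\ref{egen}), the true relic density therefore
cannot fall faster than $(\ln F)^{-\beta/2}$.

Let me finally give a rough estimate for a concrete model, a Dirac $SU(2)_L$
multiplet with zero hypercharge and a global $\chi$ number. The largest
electroweak multiplets have thermal masses of a few hundred TeV \cite{bott}. The
diffusion constant is $D = 2T^2/\kappa$, where $\kappa$ is the momentum
diffusion coefficient. The leading order result of ref.\cite{chm}, with two
colours, six Dirac doublets and $g_2^2 \simeq 0.39$, gives $d \simeq 5$ for a
13--plet, which has $g = 26$. Suppose that the Boltzmann equation gives the
observed density at $m = 300$ TeV, with $x_f \simeq 32$ and a Sommerfeld--like
$\sv \propto \sqrt x$. Then $R \simeq 11$ for a neutral start and $R \simeq 32$
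for a thermal one. The lower bound in (\ref{estar}) exceeds $Y_B$ by factors of
about 1.2 and 2.2, respectively. Unlike the preceding bounds, these numbers are
only indicative. They ignore higher order corrections to $\kappa$, the
contribution of the multiplet to $g_*$, and the detailed temperature dependence
of bound state formation.

\section*{5) Summary and Conclusions}

A symmetric WIMP is only symmetric on average. Charge fluctuations created at
$T \sim m$ survive until freeze--out, and protect part of the WIMPs from
annihilation. We have seen that the Boltzmann equation therefore always
underestimates the relic density. Within fluctuating hydrodynamics the true
value obeys the bounds (\ref{emain}), for any cross section and any diffusion
constant. Both bounds require only the solution of ordinary differential
equations. For heavy WIMPs with $D \propto 1/T$ they change the dependence of
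the relic density on the cross section, and they strengthen the unitarity limit
to eq.(\ref{emass}).

One should keep in mind where the effect is absent. It vanishes for Majorana
particles such as the neutralino, which carry no conserved number. It is
negligible at the weak scale, since $R \propto m^{7/4}$ at fixed relic density,
and it is small if the WIMPs diffuse rapidly. A strong first order phase
transition near freeze--out could stir the plasma, and is not covered by my
assumptions.

On the other hand, the effect is largest for heavy, strongly coupled particles,
which are just the ones that approach the unitarity limit. For such candidates
the annihilation cross section alone does not fix the relic density. One also
needs the diffusion constant, and one has to know whether $\chi$ number was ever
violated in the early Universe.

\end{document}
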